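\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem{op}{Problem}

\begin{document}

\title{Revolutionaries and spies on\\ complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two teams, $r$ revolutionaries and $s$ spies, move in turn along the edges of
a graph $G$. The revolutionaries want to gather $m$ of their members on a
vertex without a spy, and the spies want to prevent this forever. The least
$s$ for which the spies succeed is denoted by $\sigma(G,m,r)$.

For large complete bipartite graphs, Butterfield, Cranston, Puleo, West and
Zamani showed that the ratio of $\sigma(G,m,r)$ to $r/m$ lies asymptotically
between $3/2$ and $1+1/\sqrt3\approx1.577$, and they conjectured that $3/2$ is
the true value. We disprove this conjecture. For every $m\ge7$ and large $r$,
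the ratio exceeds $3/2$ by a positive constant. If $m$ and $r/m$ grow, it lies
between $1.549-o(1)$ and $14/9+o(1)$, where $14/9<1.556$. For meetings of size
seven we obtain $\sigma(G,7,r)=99r/448+O(1)$.

\bigskip

\noindent\textbf{AMS Subject Classification:} 05C57, 91A43, 91A24
\end{abstract}

\section{Introduction}

\subsection{Revolutionaries and spies}

The following pursuit game was invented by Beck in the mid-1990s (see
\cite{BCPWZ}). A graph $G$ and positive integers $m$, $r$ and $s$ are given.
First $r$ \emph{revolutionaries} and then $s$ \emph{spies} take positions on
the vertices of $G$, where a vertex may hold any number of them. In each later
round, every revolutionary either moves to an adjacent vertex or stays put, and
afterwards every spy has the same choice. Both teams see all positions.

A \emph{meeting} is a vertex holding at least $m$ revolutionaries, and it is
\emph{guarded} if it holds a spy as well. The revolutionaries win if there is
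an unguarded meeting after the initial placement or at the end of a round. The
spies win if this never happens. The smallest number of spies having a winning
strategy is denoted by $\sigma(G,m,r)$.

\subsection{Basic definitions}

A complete bipartite graph is \emph{$r$-large} if both of its partite sets have
at least $2r$ vertices. We call the partite sets \emph{sides} and denote them
by $X_1$ and $X_2$. The \emph{load} of a vertex is the number of
revolutionaries on it. A vertex is \emph{covered} if it holds a spy and
\emph{uncovered} otherwise.

We always assume $r\ge m\ge2$ and write $R=r/m$. At most $\lfloor R\rfloor$
meetings can exist at the same time. Hence, on an $r$-large complete bipartite
graph,
\begin{equation}\label{trivial}
\sigma(G,m,r)\le 2\lfloor R\rfloor .
\end{equation}
Indeed, the spies can keep $\lfloor R\rfloor$ members on each side, and in
every round these can cross over and guard all meetings of the opposite side.

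\subsection{Results on the game}

The game has been studied on trees and unicyclic graphs \cite{CSW}, on grids
\cite{HS}, on random graphs \cite{BCPWZ,MP}, and on hypercubes and complete
multipartite graphs \cite{BCPWZ}.

For an $r$-large complete bipartite graph $G$, Butterfield, Cranston, Puleo,
West and Zamani \cite{BCPWZ} proved that
\[
\sigma(G,2,r)=\left\lceil\frac{\lfloor 7r/2\rfloor-3}{5}\right\rceil
\qquad\mbox{and}\qquad
\sigma(G,3,r)=\left\lfloor\frac r2\right\rfloor .
\]
For larger $m$ they obtained, up to additive constants, the lower bound
$(3/2-o(1))\,r/m$ and the upper bound $(1+1/\sqrt3)\,r/m$. They conjectured
that $\sigma(G,m,r)$ is approximately $3r/(2m)$ if $3$ divides $m$, and that
any advantage of the revolutionaries in the other cases disappears as $m$
grows. We state this in the following form.

\begin{con}[Butterfield, Cranston, Puleo, West and Zamani, \cite{BCPWZ}]
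\label{conj}
Let $G$ be an $r$-large complete bipartite graph. Then
\[
\sigma(G,m,r)=\left(\frac32+o(1)\right)\frac rm
\]
holds if $m$ is a fixed multiple of $3$ and $r\to\infty$, and also if both $m$
and $r/m$ tend to infinity.
\end{con}

Our first theorem shows that both parts of Conjecture~\ref{conj} are false.

\begin{Theorem}\label{th1}
Let $G$ be an $r$-large complete bipartite graph.
\begin{itemize}
\item[$(i)$] For every $m\ge7$ there are constants $c_m>3/2$ and $C_m$,
depending only on $m$, such that $\sigma(G,m,r)\ge c_m\,r/m-C_m$.
\item[$(ii)$] There is an absolute constant $C$ such that, for all $m$ and $r$,
\[
\sigma(G,m,r)\ge\frac{1.549\,r}{m+124}-C .
\]
\end{itemize}
\end{Theorem}

We also lower the coefficient $1+1/\sqrt3$ of the upper bound to $14/9$. For
large $m$, the gap between the two coefficients thereby shrinks from more than
$0.077$ to less than $0.007$.

\begin{Theorem}\label{th2}
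If $G$ is an $r$-large complete bipartite graph, then
\[
\sigma(G,m,r)\le\left\lfloor\frac rm\right\rfloor+
\left\lceil\frac{5r}{9m}\right\rceil<\frac{14\,r}{9\,m}+1 .
\]
\end{Theorem}

For $m=7$ our strategies for the two teams give the same coefficient, namely
$99/64=1.546875$.

\begin{Theorem}\label{th3}
If $G$ is an $r$-large complete bipartite graph, then
\[
\sigma(G,7,r)=\frac{99\,r}{448}+O(1).
\]
\end{Theorem}

All three results rest on the fact that a spy cannot change his vertex within a
side in a single move. Our revolutionaries draw most of the spies to one side
and then abandon the covered vertices. This opening was used in \cite{BCPWZ}
for $m=2$. We combine it with groups of suitably chosen sizes, one size for
each side. Our spies maintain a stable position by crossing to the most heavily
loaded vertices, as in the greedy migration strategies of \cite{BCPWZ}. The
improvement comes from comparing all ways of dividing the spies between the
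sides, and from using that on one of the sides every spy can be freshly placed.

In Section~\ref{prelim} we introduce the threat against a side and estimate it
from both directions. Section~\ref{proofs} describes the strategies of the two
teams and derives the theorems from them. Section~\ref{remarks} lists what
remains open.

\section{Preliminaries}\label{prelim}

From now on, $G$ is an $r$-large complete bipartite graph. In a given position,
$r_i$ and $s_i$ denote the numbers of revolutionaries and spies on $X_i$. The
\emph{threat} $\theta_i$ against $X_i$ is the largest number of uncovered
vertices of $X_i$ that can simultaneously be meetings after one move of the
revolutionaries. Clearly, $\theta_i\le\lfloor R\rfloor$.

A meeting on an uncovered vertex of $X_i$ can be reached only by the spies on
$X_{3-i}$. This gives our first lemma.

\begin{lem}\label{threat}
If $\theta_i>s_{3-i}$ for some $i$ when the revolutionaries are to move, then
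they can win in that round.
\end{lem}

The threat is limited by two quantities: the number of revolutionaries who can
arrive from the opposite side, and the number who are tied down on covered
vertices.

\begin{lem}\label{swarm}
Let $g$, $e$ and $t$ be non-negative integers with $g<m$, and consider the
inequalities
\begin{equation}\label{two}
t(m-g)\le r_{3-i}\qquad\mbox{and}\qquad tm+eg\le r .
\end{equation}
\begin{itemize}
\item[$(i)$] Let $Y\subseteq X_i$ consist of $e$ covered vertices of load at
least $g$, and let every other vertex of $X_i$ have load at most $g$. If
$\theta_i\ge t$, then \eqref{two} holds.
\item[$(ii)$] Let $m\ge3$ and let there be at most $2R$ spies. Suppose that
every vertex of $X_i$ has load $0$ or $g$, and that at most $e$ vertices of
positive load in $X_i$ are covered. If \eqref{two} holds, then
$\theta_i\ge t$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ The $t$ meetings are formed outside $Y$. Each of them needs at least
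$m-g$ new participants, who must come from $X_{3-i}$. Moreover, none of the at
least $eg$ revolutionaries on $Y$ can take part in them.

$(ii)$ By \eqref{two} we have $t\le R$. At least $2r-r-2R\ge R$ vertices of
$X_i$ are uncovered and have load $0$. Choose $t$ uncovered vertices of $X_i$,
among them as many of positive load as possible. If all of them have load $g$,
then $t(m-g)$ arrivals turn them into meetings. Otherwise the chosen vertices
hold all uncovered revolutionaries of $X_i$, and the number of arrivals needed
is at most
\[
tm-(r_i-eg)\le r-r_i .
\]
In both cases the $r_{3-i}$ revolutionaries of the opposite side suffice.
\end{proof}

The last lemma of this section transfers lower bounds from one pair of
parameters to another.

\begin{lem}\label{squads}
Let $k$ be a positive integer. If $m\le km_0$ and $kr_0\le r$, then
$\sigma(G,m,r)\ge\sigma(G,m_0,r_0)$.
\end{lem}

\begin{proof}
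The revolutionaries form $r_0$ squads of size $k$, and the remaining ones are
placed arbitrarily. Each squad moves as a single revolutionary does in the game
with parameters $m_0$ and $r_0$. A vertex holding $m_0$ squads is a meeting.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

The strategies of the two teams are governed by almost the same system of three
inequalities, which involves four parameters.
\begin{itemize}
\item The number of spies is about $(1+\alpha)R$.
\item At the decisive moment, about $\tau R$ spies are needed on $X_2$.
\item The relevant loads on $X_1$ and $X_2$ are $um$ and $wm$, respectively.
\end{itemize}
We first treat these parameters in general. Their values are chosen only in the
last subsection.

\subsection{The strategy of the revolutionaries}

\begin{lem}\label{lower}
Let $m\ge3$ and $u,w\in\{\frac1m,\dots,\frac{m-1}m\}$. Suppose that the
positive rational numbers $\alpha$ and $\tau$ satisfy
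\begin{gather}
\tau+u\alpha\le1, \tag{L1}\label{L1}\\
(1-w)\tau\ge\alpha, \tag{L2}\label{L2}\\
\max\{u,\,(1-u)\tau\}+(1-w)(1+\alpha-\tau)\le1. \tag{L3}\label{L3}
\end{gather}
Then there is a positive integer $N$, depending only on $m,u,w,\alpha,\tau$,
such that $\sigma(G,m,r)\ge(1+\alpha)R$ whenever $N$ divides $r$.
\end{lem}

\begin{proof}
Put $\rho=\max\{u,(1-u)\tau\}$. The conditions imply $\alpha<\tau<1$ and
$\rho<1$. Choose $N$ such that
\[
R,\quad \alpha R,\quad \tau R,\quad R/u,\quad \rho R/u,\quad \rho R/w
\]
are all integers when $N$ divides $r$. Assume that $s<(1+\alpha)R$ spies follow
a winning strategy.

\paragraph{Initial placement.}
The revolutionaries occupy $R/u$ vertices of $X_1$ in groups of size $um$. They
can form $R$ meetings on uncovered vertices of $X_2$ in one move. By
Lemma~\ref{threat}, at least $R$ spies are placed on $X_1$.

\paragraph{Round 1.}
The revolutionaries withdraw $\rho R/u\ge R$ groups from $X_1$, taking covered
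groups as long as there are any. These $\rho r$ revolutionaries occupy
$\rho R/w$ vertices of $X_2$ in groups of size $wm$. Now $r_1=(1-\rho)r$ and
$r_2=\rho r$.

After this move, at least $R$ spies stand on vertices of $X_1$ of load $0$.
Indeed, if every covered group has been withdrawn, this applies to all spies on
$X_1$. Otherwise each withdrawn group has left a spy behind. None of these
spies can reach a group on $X_1$ in this round. Hence, after the spies have
moved, at most $s-R<\alpha R$ groups on $X_1$ are covered.

\paragraph{Round 2.}
Let $s_1$ and $s_2$ refer to the position at the end of Round~1. We apply
Lemma~\ref{swarm}$(ii)$ to $X_1$ with $g=um$, $e=\alpha R$ and $t=\tau R$. The
definition of $\rho$ and \eqref{L1} give
\[
t(m-g)=(1-u)\tau r\le r_2
\qquad\mbox{and}\qquad
tm+eg=(\tau+u\alpha)r\le r .
\]
Thus $\theta_1\ge\tau R$, and Lemma~\ref{threat} forces $s_2\ge\tau R$.

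Next, we apply Lemma~\ref{swarm}$(ii)$ to $X_2$ with $g=wm$, $e=s_2$ and
$t=(1+\alpha)R-s_2$. Using $s_2\ge\tau R$ together with \eqref{L3} and
\eqref{L2}, we get
\begin{align*}
t(m-g)&\le(1-w)(1+\alpha-\tau)r\le(1-\rho)r=r_1,\\
tm+eg&=(1+\alpha)r-(1-w)s_2m\le\bigl(1+\alpha-(1-w)\tau\bigr)r\le r .
\end{align*}
Therefore $\theta_2\ge t>s-s_2=s_1$. By Lemma~\ref{threat} the revolutionaries
win, a contradiction.
\end{proof}

\subsection{The strategy of the spies}

We call a real number $\alpha\ge1/2$ \emph{safe for $m$} if there are no
$u,w\in\{0,\frac1m,\dots,\frac{m-1}m\}$ and real $\tau$ satisfying
\begin{gather}
\tau+u\alpha\le1, \tag{U1}\label{U1}\\
(1-w)\tau>\alpha, \tag{U2}\label{U2}\\
(1-u)\tau+(1-w)(1+\alpha-\tau)<1. \tag{U3}\label{U3}
\end{gather}

\begin{lem}\label{upper}
If $\alpha$ is safe for $m$, then
$\sigma(G,m,r)\le\lfloor R\rfloor+\lceil\alpha R\rceil$.
\end{lem}

\begin{proof}
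Put $q=\lfloor R\rfloor$, $a=\lceil\alpha R\rceil$ and $s=q+a$. By
\eqref{trivial} we may assume $a\le q$. Since $\alpha\ge1/2$, we also have
$q-a\le a$. A position with $s$ spies is called \emph{stable} if
\begin{itemize}
\item[(S1)] every meeting is guarded,
\item[(S2)] $a\le s_1\le q$ and $a\le s_2\le q$,
\item[(S3)] $\theta_1\le s_2$ and $\theta_2\le s_1$.
\end{itemize}
Suppose that the revolutionaries have just moved from a stable position. Let
$s_1,s_2,r_1,r_2$ and all loads refer to this moment. We show that the spies
can restore stability.

\paragraph{Case 1.} One side, say $X_1$, has $M>a$ meetings.

By (S3), at most $s_2$ of these meetings are on uncovered vertices. All $s_2$
spies of $X_2$ cross to $X_1$ and guard $\min\{s_2,M\}$ meetings, including the
uncovered ones. At most $q-s_2$ meetings of $X_1$ remain, and each of them
already has a spy. Of the $s_1=q-s_2+a$ spies that were on $X_1$, we keep
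$q-s_2$ in place, including one on each remaining meeting. The other $a$ spies
cross to $X_2$ and guard its at most $q-M<a$ meetings.

Now there are $q$ spies on $X_1$ and $a$ spies on $X_2$, so (S1) and (S2) hold,
and $\theta_2\le q$. The participants of the $M$ guarded meetings cannot reach
an uncovered vertex of $X_1$ in one move. Hence $\theta_1\le q-M<a$, and the
position is stable.

\paragraph{Case 2.} Each side has at most $a$ meetings.

For every integer $t$ with $a\le t\le q$, let $P_t$ be the position reached by
the following move, with ties between equal loads broken in a fixed way.
\begin{itemize}
\item From $X_2$, exactly $\min\{s-t,s_2\}$ spies cross, and they occupy that
many most heavily loaded vertices of $X_1$.
\item From $X_1$, exactly $\min\{t,s_1\}$ spies cross, and they occupy that
many most heavily loaded vertices of $X_2$.
\end{itemize}
The other spies stay. If $t\le s_1$, the numbers of crossing spies are $s_2$
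and $t$. If $t\ge s_1$, they are $s-t$ and $s_1$. In both cases $P_t$ has $s-t$
spies on $X_1$ and $t$ spies on $X_2$. At least $a$ spies cross in each
direction, so every $P_t$ satisfies (S1) and (S2).

Assume that no $P_t$ satisfies (S3). As threats never exceed $q$, the
inequality $\theta_1>t$ holds in $P_t$ for $t=a$ and fails for $t=q$. Let $t$
be the largest value for which it holds. Then $P_{t+1}$ must violate the other
inequality of (S3). With $t_1=s-t$ and $t_2=t+1$, we have the following.
\begin{itemize}
\item In $P_t$, a set $Y_1$ of $\min\{t_1,s_2\}$ most heavily loaded vertices
of $X_1$ is covered, and $\theta_1\ge t_2$.
\item In $P_{t+1}$, a set $Y_2$ of $\min\{t_2,s_1\}$ most heavily loaded
vertices of $X_2$ is covered, and $\theta_2\ge t_1$.
\end{itemize}
Both $Y_1$ and $Y_2$ have at least $a$ elements. Since $t_1+t_2=s_1+s_2+1$, we
have $t_2\le s_1$ or $t_1\le s_2$. The two statements above are symmetric in
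the sides, so we may assume $t_2\le s_1$. Then $|Y_2|=t_2$.

Let $um$ be the largest load in $X_1\setminus Y_1$, and let $wm$ be the largest
load in $X_2\setminus Y_2$. All meetings lie in $Y_1\cup Y_2$, hence
$u,w\in\{0,\frac1m,\dots,\frac{m-1}m\}$. We apply Lemma~\ref{swarm}$(i)$ to
$X_1$ in $P_t$ and to $X_2$ in $P_{t+1}$. The revolutionaries are placed
identically in these two positions, and $r_1+r_2=r$. After division by $m$ we
obtain
\[
t_2+ua\le R,\qquad t_1+wt_2\le R,\qquad (1-u)t_2+(1-w)t_1\le R .
\]
Put $\tau=t_2/R$. We have $a\ge\alpha R$, and
$t_1+t_2=q+1+a>(1+\alpha)R$ gives $t_1/R>1+\alpha-\tau$. Thus the three
displayed inequalities imply \eqref{U1}, \eqref{U2} and \eqref{U3},
respectively. This contradicts the safety of $\alpha$, so some $P_t$ is stable.

\medskip

It remains to find a stable initial placement. If a side has more than $a$
meetings, we put $q$ spies there and $a$ spies on the other side, guarding all
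meetings. This position is stable, as in Case~1. Otherwise we imagine $q$ spies
on $X_1$ and $a$ spies on $X_2$, placed arbitrarily. Case~2 used only property
(S2) of the previous position. It therefore yields a stable position $P_t$,
which the spies take directly.
\end{proof}

\subsection{Completing the proofs}

What is left is to choose the parameters in Lemmas~\ref{lower} and~\ref{upper}.

\begin{proof}[Proof of Theorem~\ref{th1}]
$(i)$ Put $\tau=1-u\alpha$, so that \eqref{L1} holds. For $\alpha=1/2$,
conditions \eqref{L2} and \eqref{L3} hold with strict inequality if and only if
\begin{equation}\label{window}
\max\left\{\frac{3u-1}{1+u},\ \frac{(1-u)^2}{1+u}\right\}<w<\frac{1-u}{2-u}.
\end{equation}
Let $k=\lfloor m/3\rfloor$ and $u=(k+1)/m$. As $m\ge7$, we have $k\ge2$ and
$1/3<u<1/2$. For such $u$, the left side of \eqref{window} is smaller than
$1/3$ and the right side is larger than $1/3$. We choose $w$ as follows.
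\begin{itemize}
\item If $m=3k$, let $w=1/3$.
\item If $m=3k+1$, let $w=k/m<1/3$. The two terms on the left of
\eqref{window} equal $\frac1{2k+1}$ and $\frac{2k}{2k+1}\,w$, and both are
smaller than $w$.
\item If $m=3k+2$, let $w=u>1/3$. Here $u\le3/8$, so the right side of
\eqref{window} is at least $5/13>3/8\ge w$.
\end{itemize}
Thus \eqref{window} holds in every case. By continuity, \eqref{L1}--\eqref{L3}
hold for some rational $\alpha>1/2$ and $\tau=1-u\alpha$. Let $N$ be given by
Lemma~\ref{lower}. Surplus revolutionaries do no harm, so we may round $r$ down
to a multiple of $N$, and we get
\[
\sigma(G,m,r)\ge(1+\alpha)\frac{r-N}{m}.
\]

$(ii)$ For meeting size $125$, take
\[
u=\frac{54}{125}=0.432,\qquad w=\frac{35}{125}=0.28,\qquad
\alpha=0.549,\qquad \tau=0.7625 .
\]
Then $\tau+u\alpha=0.999668$ and $(1-w)\tau=0.549$. The left side of \eqref{L3}
equals $0.4331+0.56628=0.99938$. So Lemma~\ref{lower} applies, and it gives an
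absolute constant $N$.

For arbitrary $m$, let $k=\lceil m/125\rceil\le(m+124)/125$, and let $r_0$ be
the largest multiple of $N$ not exceeding $r/k$. By Lemmas~\ref{squads}
and~\ref{lower}, or trivially if $r_0=0$,
\[
\sigma(G,m,r)\ge\frac{1.549\,r_0}{125}
\ge\frac{1.549\,r}{m+124}-\frac{1.549\,N}{125}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{upper}, it is enough to show that $\alpha=5/9$ is safe for every
$m$. Suppose that $u,w,\tau$ satisfy \eqref{U1}--\eqref{U3}. From \eqref{U1}
and \eqref{U2} we get
\[
0<\tau\le1,\qquad 1-u\ge\frac{\tau+\alpha-1}{\alpha},\qquad
1-w>\frac{\alpha}{\tau}.
\]
Hence \eqref{U3} yields
\[
\frac{\tau(\tau+\alpha-1)}{\alpha}+\frac{\alpha(1+\alpha-\tau)}{\tau}<1 .
\]
With $y=9\tau$, this reads $y^2-4y+350/y<70$. On the other hand,
$(y-19/3)^2\ge0$ and the inequality of arithmetic and geometric means give
\[
y^2-4y+\frac{350}{y}\ \ge\ \frac{26y}{3}+\frac{350}{y}-\frac{361}{9}
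\ \ge\ \frac{\sqrt{982800}-361}{9}\ >\ 70,
\]
because $991^2=982081$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $m=7$ and $\alpha=35/64$, so that $(1+\alpha)R=99r/448$.

For the lower bound, take $u=3/7$, $w=2/7$ and $\tau=49/64$. Then \eqref{L1}
and \eqref{L2} hold with equality, and the left side of \eqref{L3} is
$196/448+250/448<1$. Lemma~\ref{lower}, with $r$ rounded down to a multiple of
$N$, gives $\sigma(G,7,r)\ge99r/448-O(1)$.

For the upper bound, we show that $\alpha$ is safe for $7$. Suppose that
$u=i/7$, $w=j/7$ and $\tau=z/64$ satisfy \eqref{U1}--\eqref{U3}, where
$i,j\in\{0,\dots,6\}$. The three conditions become
\[
z\le64-5i,\qquad (7-j)z>245,\qquad (i-j)z>245-99j .
\]
The first two imply $z>0$ and $j\le3$. Each of the four remaining values of $j$
violates the third condition.
\begin{itemize}
\item If $j=3$, then $z>61$, so $i=0$ and $(i-j)z<-183<-52$.
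\item If $j=2$, then $z>49$, so $i\le2$ and $(i-j)z\le0<47$.
\item If $j=1$, then $z>40$, so $i\le4$ and $(i-j)z\le3\cdot44<146$.
\item If $j=0$, then $(i-j)z\le i(64-5i)\le204<245$.
\end{itemize}
Thus $\alpha$ is safe, and Lemma~\ref{upper} gives
$\sigma(G,7,r)<99r/448+1$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Conjecture~\ref{conj} is false, but we have not determined the constant that
should replace $3/2$.

\begin{op}
Let $G$ be an $r$-large complete bipartite graph. Does
$\sigma(G,m,r)/(r/m)$ converge as $m$ and $r/m$ tend to infinity, and if so,
what is the limit?
\end{op}

By Theorems~\ref{th1} and~\ref{th2}, every limit point lies in the interval
$[1.549,\,14/9]$. The gap is essentially caused by the term $u$ in the maximum
in \eqref{L3}, which has no counterpart in \eqref{U3}. This term expresses that
the revolutionaries must withdraw $R$ whole groups in order to strand $R$
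spies. Our strategy for the spies does not exploit this cost.

The leading term of $\sigma(G,m,r)$ is now known for $m=2$, $3$ and $7$. Among
the multiples of $3$, the value $3r/(2m)$ is asymptotically correct for $m=3$
by \cite{BCPWZ}, and it is incorrect for all $m\ge9$ by Theorem~\ref{th1}. Only
$m=6$ remains undecided.

\end{document}
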